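\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hpg}[3]{{}_2\mathrm{F}_1\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\,\right|#3\right)}
\newcommand{\pb}[1]{\stackrel{#1}{\longleftarrow}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Transformations of Gauss hypergeometric functions\\ by reduction to the Euclidean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vid\=unas' classification of pull-back transformations between hypergeometric equations. The classical transformations, as well as the abelian, dihedral and elliptic families, come from affine maps of the complex plane. The dessins of the sporadic hyperbolic transformations reduce to dessins of the elliptic family when at most three loops are erased. Their existence and number are thereby controlled by Eisenstein and Gaussian integers of norm at most 10. No polynomial systems have to be solved.
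\end{abstract}

\section{Introduction}

Identities such as the quadratic transformation
\[
\hpg{2a,\;2b}{a+b+\frac12}{x}=\hpg{a,\;b}{a+b+\frac12}{4x(1-x)}
\]
arise when a substitution
\begin{equation}\label{eq:pull}
z=\varphi(x),\qquad Y(x)=\theta(x)\,y(\varphi(x))
\end{equation}
turns a hypergeometric equation $H_1$ for $y(z)$ into a hypergeometric equation $H_2$ for $Y(x)$. The \emph{covering} $\varphi$ is a non-constant rational function, and $\theta$ is a product of powers of rational functions. One calls (\ref{eq:pull}) a \emph{pull-back transformation}. As in \cite{V09}, we write $(p_1,q_1,r_1)\pb{d}(p_2,q_2,r_2)$ to record the local exponent differences of $H_1$ and $H_2$, and the degree $d$ of $\varphi$.

The classical transformations go back to Gauss, Kummer and Goursat \cite{Gou}, and those of equations with finite monodromy to Klein \cite{Kle}. The full list was found by Vid\=unas \cite{V09}. Its hard part is the hyperbolic case. There he enumerates 22 candidate branching patterns and decides them by solving polynomial systems, with Gr\"obner bases in the larger degrees \cite{V05}.

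Most of the hyperbolic coverings correspond to inclusions of Fuchsian triangle groups, which Singerman \cite{Sin} classified using permutations. Pascali and Petronio \cite{PP} decide nine of the candidates combinatorially. The most recent proof of Singerman's list, by Girondo and Mu\~noz \cite{GM}, derives 18 candidates and decides them by computing distances in hyperbolic tessellations. It does not count the coverings, and it leaves out the exponent differences, such as $2/7$, that do not belong to triangle groups.

To state the classification, say that a point has \emph{order} $k$ for a second order Fuchsian equation if its local exponent difference is $\pm1/k$, with $k$ a positive integer, and the local solutions have no logarithms. All other points have order $\infty$. Name the points $0,1,\infty$ as $Q_1,Q_2,Q_3$ so that their orders for $H_1$ satisfy $k_1\le k_2\le k_3$. We call $(k_1,k_2,k_3)$ the \emph{signature} of $H_1$, and put $\sigma=1/k_1+1/k_2+1/k_3$.

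\begin{theorem}\label{th:main}
Up to fractional-linear transformations, the coverings of degree $d>1$ that pull $H_1$ back to a hypergeometric equation are exactly the following.
\begin{itemize}
\item Classical transformations, for $\sigma<1$. They are listed in Table $\ref{tab:clas}$, and each row is realized by one covering.
\item Abelian monodromy, for the signature $(1,\infty,\infty)$. These are $(1,p,p)\pb{d}(1,dp,dp)$, with $\varphi=x^d$.
\item Dihedral monodromy, for the signature $(2,2,\infty)$. These are $(1/2,1/2,p)\pb{d}(1/2,1/2,dp)$, with $\varphi$ a Chebyshev polynomial, and $(1/2,1/2,p)\pb{2\ell}(1,\ell p,\ell p)$, with $\varphi=(x^\ell+x^{-\ell})/2$.
\item Finite monodromy, for $\sigma>1$. The projective monodromy group $G$ of $H_1$ is finite, and $H_2$ is any hypergeometric equation whose projective monodromy group is conjugate to a subgroup $G'$ of $G$. The covering is a Klein covering for $H_2$ followed by $\PP^1/G'\to\PP^1/G$.
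\item Elliptic integrals, for the signatures $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. The coverings are induced by endomorphisms of $\CC/\ZZ[\omega]$ or $\CC/\ZZ[i]$, where $\omega=e^{2\pi i/3}$. The signature $(2,3,6)$ also has compositions of such coverings with a quadratic one, leading to $(1/3,1/3,1/3)$ or $(2/3,1/6,1/6)$.
\item Sporadic hyperbolic transformations, for $\sigma<1$. They are listed in the nine rows of Table $\ref{tab:hyp}$. The row of degree $18$ is realized by two complex conjugate coverings, and every other row by one.
\end{itemize}
\end{theorem}

The last item makes a small correction to \cite[Section 9]{V09}, where each branching pattern is said to have at most one covering.

Our proof compares each signature with $\sigma<1$ to a \emph{Euclidean} signature, one with $\sigma=1$. A single counting identity shows that the covering deviates from a Euclidean covering by an integer $\delta\le3$. If $\delta=0$ the transformation is classical. If $\delta>0$, erasing $\delta$ loops from its dessin makes the covering Euclidean. Hence the description of Euclidean coverings, which the theorem needs in any case, settles five of the six items. This reduction (Lemma \ref{lem:loops}) is the new step. It replaces both the list of hyperbolic candidates and their separate treatment.

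The other ingredients are known. Lemma \ref{lem:adm} is also the starting point of \cite{V09}, and Section \ref{sec:finite} is Klein's argument. The description of Euclidean coverings by affine maps, with the resulting norm conditions, appears in \cite{Mil,PP} and in \cite[Section 8]{V09}. Our counting identity is a form of the Hurwitz formula, and instances of it occur in the case analysis of \cite[Section 4]{GM}. The idea of testing a covering on a second hypergeometric equation is used by Vid\=unas and Filipuk \cite{VF}. Exchanging loops and ends of trivalent graphs is a familiar device for subgroups of the modular group; compare \cite{LP}. We prove everything we need, apart from textbook facts on Fuchsian equations, quotient maps and dessins.

Section \ref{sec:scheme} divides the proof into cases, and Sections \ref{sec:clas} to \ref{sec:hyp} take them in the order of the theorem. Explicit formulas for the coverings are not needed; they can be found in \cite{V09}.

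\section{Preliminaries}

A \emph{Schwarz map} of a second order equation is a quotient of two independent solutions. Let $s_1$ be a Schwarz map of $H_1$. Then $H_2$ is a pull-back of $H_1$ along $\varphi$ if and only if $s_1\circ\varphi$ is a Schwarz map of $H_2$. The factor $\theta$ is recovered from the relation $W_2=\theta^2\,\varphi'\cdot(W_1\circ\varphi)$ between Wronskians.

A point of order 1 becomes non-singular when the solutions are multiplied by a suitable $\theta$. By the theorem of Riemann and Papperitz \cite[Section 2.3]{AAR}, a Fuchsian equation can therefore be made hypergeometric by a transformation (\ref{eq:pull}) of degree 1 if and only if at most three points have order greater than 1. If there are at most two such points, it reduces to an Euler equation, with Schwarz map $z^p$ or $\log z$. In particular, $k_1=1$ implies $k_2=k_3$.

Given a signature, put $k(Q_j)=k_j$, and $k(Q)=1$ at all other points $Q$. Let $e_S$ be the branching order of $\varphi$ at a point $S$. We call $\varphi$ \emph{admissible} for the signature if one can \emph{mark} three points of the $x$-line so that
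\[
e_S=k(\varphi(S))\qquad\mbox{for every unmarked point }S.
\]
Coverings that differ by a fractional-linear change of $x$ are \emph{equivalent}, and we count coverings up to equivalence.

\begin{lemma}\label{lem:adm}
Up to equivalence, the coverings that pull $H_1$ back to a hypergeometric equation are those admissible for its signature.
\end{lemma}

\begin{proof}
The local exponent difference at $S$ is $e_S$ times the one at $\varphi(S)$, and logarithms occur at both points or at neither. So $S$ has order 1 if and only if $e_S=k(\varphi(S))$.
\end{proof}

There are five Euclidean signatures. We label them by an integer $N$, and write $\kappa$ instead of $k$ for their orders:
\[
\begin{array}{c|ccccc}
N&1&2&3&4&6\\ \hline
(\kappa_1,\kappa_2,\kappa_3)&(1,\infty,\infty)&(2,2,\infty)&(3,3,3)&(2,4,4)&(2,3,6)\\
R_N&\ZZ&\ZZ&\ZZ[\omega]&\ZZ[i]&\ZZ[\omega]\\
\pi_N(u)&e^{2\pi iu}&\cos 2\pi u&\wp'(u)&\wp(u)^2&\wp(u)^3
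\end{array}
\]
Here $R_N=\ZZ[\zeta_N]$ with $\zeta_N=e^{2\pi i/N}$, and $\wp$ is the Weierstrass function of the lattice $R_N$. The function $\pi_N$ is the quotient map of $\CC$ by the group
\[
\Gamma_N=\{\,u\mapsto\zeta_N^{\,j}u+b\;:\;j\in\ZZ,\ b\in R_N\,\}.
\]
After a fractional-linear normalization, $\pi_N$ omits the points with $\kappa(Q)=\infty$, and has branching order $\kappa(Q)$ everywhere above any other point $Q$. For $N\ge3$ we arrange that $\pi_N(0)=Q_3$.

The invariant form $(du)^N$ descends to a rational $N$-differential $\Omega_N$ on the $z$-line, which vanishes to order $N/\kappa(Q)-N$ at $Q$. For any covering $\varphi$, define the \emph{weight} of a point $S$ by
\[
w_S=\frac{N\,e_S}{\kappa(\varphi(S))}.
\]
Weights are non-negative integers. For $N\ge3$ they are positive, and above $Q_3$ they equal the branching orders.

\begin{lemma}\label{lem:count}
Let $\varphi$ be any covering, and mark three points, with weights $w_1,w_2,w_3$. Then
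\begin{equation}\label{eq:count}
w_1+w_2+w_3+\delta=N,\qquad\mbox{where}\quad \delta=\sum_{S\ \mathrm{unmarked}}(w_S-N).
\end{equation}
\end{lemma}

\begin{proof}
The $N$-differential $\varphi^*\Omega_N$ vanishes to order $w_S-N$ at $S$, and its divisor has degree $-2N$.
\end{proof}

We call a covering \emph{Euclidean} if it is admissible for a Euclidean signature. This means that all unmarked points have weight $N$. Its \emph{type} $(w_1,w_2,w_3)$ then has sum $N$, so the possibilities are
\[
\begin{array}{c|cccccccc}
N&1&2&2&3&4&6&6&6\\ \hline
\mbox{type}&(1,0,0)&(1,1,0)&(2,0,0)&(1,1,1)&(2,1,1)&(3,2,1)&(2,2,2)&(4,1,1)\\
M&1&2&1&3&4&6&3&\mbox{--}
\end{array}
\]
Except in the last column, $(N/w_1,N/w_2,N/w_3)$ is again a Euclidean signature, and $M$ denotes its label. Note that $R_M=R_N$.

\begin{lemma}\label{lem:eucl}
\begin{enumerate}
\item Up to equivalence, the Euclidean coverings of a type other than $(4,1,1)$ are the maps defined by
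\begin{equation}\label{eq:affine}
\varphi(\pi_M(u))=\pi_N(\lambda u+\mu),\qquad 0\ne\lambda\in R_N,\quad(1-\zeta_M)\,\mu\in R_N.
\end{equation}
\item For $N\ge3$, such a covering has degree $d=|\lambda|^2N/M$. The number of them with a given branching pattern is at most the number of ideals of norm $dM/N$ in $R_N$.
\item Up to equivalence, the coverings of type $(4,1,1)$ are the maps $\psi(x^2)$, where $\psi$ has type $(3,2,1)$ and its marked points are $\infty,0,1$, in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the marked points to the points $Q_1,Q_2,Q_3$ of the signature labelled $M$. Then $\varphi^*\Omega_N$ and $\Omega_M^{N/M}$ have the same divisor, so they are proportional. Hence a local branch of $\pi_N^{-1}\circ\varphi\circ\pi_M$ has constant derivative, and the identity in (\ref{eq:affine}) holds for some $\lambda\ne0$ and $\mu$.

The map $u\mapsto\lambda u+\mu$ conjugates $\Gamma_M$ to the group $\Gamma'$ generated by the translations in $\lambda R_N$ and the rotation by $\zeta_M$ about $\mu$. The identity defines a single-valued $\varphi$ if and only if $\Gamma'\subset\Gamma_N$, which is the stated condition on $\lambda$ and $\mu$. In that case $\varphi$ is the natural map $\CC/\Gamma'\to\CC/\Gamma_N$. It has finite degree $[\Gamma_N:\Gamma']$, so it is rational. It pulls $\Omega_N$ back to a multiple of $\Omega_M^{N/M}$, so it has the required type. This proves part 1.

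For $N\ge3$ the index is $|\lambda|^2N/M$. The conjugacy class of $\Gamma'$ in $\Gamma_N$, and with it the covering, is determined by the ideal $\lambda R_N$ and the point $\pi_N(\mu)$. We were free to put any marked point of least weight at $\pi_M(0)$. Then $\pi_N(\mu)$ is the image of that point, so it can be fixed in advance from the branching pattern. This proves part 2.

For type $(4,1,1)$, move the marked points to $0,1,-1$. Then $\varphi^*\Omega_6=c\,x^{-2}(x^2-1)^{-5}(dx)^6$. Integrating a sixth root shows that near $x=0$ a branch of $\pi_6^{-1}\circ\varphi$ has the form $u=\mu+x^{2/3}g(x^2)$, with $g$ holomorphic. A point of weight 4 lies above $Q_2$ or $Q_3$, so near $\mu$ the map $\pi_6$ is a function of $(u-\mu)^3=x^2g(x^2)^3$. Therefore $\varphi(x)=\psi(x^2)$. The weights of $\psi$ are $3,2,1$ at $\infty,0,1$, and 6 elsewhere. The converse follows from the same comparison of weights.
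\end{proof}

We shall need the following norms $|\lambda|^2$:
\begin{equation}\label{eq:norms}
\mbox{in $\ZZ[\omega]$, up to 10:}\quad 1,\,3,\,4,\,7,\,9;\qquad\qquad
\mbox{in $\ZZ[i]$, up to 6:}\quad 1,\,2,\,4,\,5.
\end{equation}
There are two ideals of norm 7 in $\ZZ[\omega]$, two of norm 5 in $\ZZ[i]$, and one for each of the other listed norms.

\section{The classification scheme}\label{sec:scheme}

By Lemma \ref{lem:adm}, we have to find the admissible coverings for each signature. The case $\sigma>1$ is treated in Section \ref{sec:finite}. For $\sigma=1$ the answer is Lemma \ref{lem:eucl}, which we spell out in Sections \ref{sec:dih} and \ref{sec:ell}.

Suppose that $\sigma<1$. We compute weights with respect to the Euclidean signature labelled
\[
N=3\ \mbox{ if }k_1\ge3,\qquad N=4\ \mbox{ if }k_1=2,\ k_2\ge4,\qquad N=6\ \mbox{ if }k_1=2,\ k_2=3.
\]
In each case $k_j\ge\kappa_j$ for all $j$, and $k_3>\kappa_3=N$. So every unmarked point of an admissible covering has weight at least $N$, and more than $N$ if it lies above $Q_3$. Identity (\ref{eq:count}) now gives
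\begin{equation}\label{eq:bounds}
0\le\delta\le N-3,\qquad 1\le w_i\le N-2-\delta.
\end{equation}
Outside the fibers of $Q_1,Q_2,Q_3$ all weights are at least $N$. Hence the marked points lie in these three fibers, and $\varphi$ branches nowhere else. Section \ref{sec:clas} treats $\delta=0$, and Section \ref{sec:hyp} treats $\delta>0$.

\section{Classical transformations}\label{sec:clas}

Let $\sigma<1$ and $\delta=0$. Then $\varphi$ is Euclidean, and every point above $Q_3$ is marked. The weights in that fiber add up to $d$, so $d\le N$.

If $d=2$, the three fibers contain at least four points, so one of these is unmarked. It must be a double point above $Q_1$, and the other two fibers contain only the three marked points. This is the quadratic transformation.

If $2<d\le N$, then Lemma \ref{lem:eucl} and (\ref{eq:norms}) leave the six pairs of type and degree shown in Table \ref{tab:clas}. Each pair determines the branching pattern. Indeed, for $d=N$ all marked points lie above $Q_3$. For type $(3,2,1)$ the point of weight 1 lies above $Q_3$, so that fiber is $2+1$ or $3+1$. The remaining marked point then lies above $Q_1$ or $Q_2$, respectively.

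\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{Local exponent differences}&Degree&Type&Branching pattern&Composition\\ \cline{1-2}
below&above&$d$&&above $Q_1,Q_2,Q_3$&\\ \hline
$(1/2,p,q)$&$(2p,q,q)$&2&&$2=2=1+1$&--\\
$(1/3,1/3,p)$&$(p,p,p)$&3&$(1,1,1)$&$3=3=1+1+1$&--\\
$(1/2,1/4,p)$&$(p,p,2p)$&4&$(2,1,1)$&$2+2=4=2+1+1$&$2\times2$\\
$(1/2,1/3,p)$&$(1/2,p,2p)$&3&$(3,2,1)$&$2+1=3=2+1$&--\\
$(1/2,1/3,p)$&$(1/3,p,3p)$&4&$(3,2,1)$&$2+2=3+1=3+1$&--\\
$(1/2,1/3,p)$&$(2p,2p,2p)$&6&$(2,2,2)$&$2+2+2=3+3=2+2+2$&$2\times3$, $3\times2$\\
$(1/2,1/3,p)$&$(p,p,4p)$&6&$(4,1,1)$&$2+2+2=3+3=4+1+1$&$2\times3$\\ \hline
\end{tabular}
\caption{Classical transformations. For the last column see Remark \ref{rem:comp}.}
\label{tab:clas}
\end{table}

All six coverings exist. To see this, take $\lambda$ of the required norm and $\mu=0$ in Lemma \ref{lem:eucl}, using part 3 for the last row. The fiber of $Q_3$ then contains a marked point. Since $d\le N$, it has no room for an unmarked one, so the exponent difference $p$ at $Q_3$ is arbitrary. Each covering is unique, because the norms involved are 3 and 4, and each belongs to a single ideal.

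\section{Equations with two singularities, and dihedral functions}\label{sec:dih}

Here we use the functions $\pi_1=e^{2\pi iu}$ and $\pi_2=\cos2\pi u$ as coordinates.

For the signature $(1,\infty,\infty)$ the exponent differences are $(1,p,p)$. Formula (\ref{eq:affine}) with $M=N=1$ gives $\varphi=c\,x^{\lambda}$, which is equivalent to $x^d$. The new exponent differences are $(1,dp,dp)$.

For the signature $(2,2,\infty)$ they are $(1/2,1/2,p)$. If $M=2$, then $2\mu\in\ZZ$, and (\ref{eq:affine}) says that $\pm\varphi$ is the Chebyshev polynomial of degree $d=|\lambda|$. This gives $(1/2,1/2,dp)$. If $M=1$, rescaling $x$ removes $\mu$, and $\varphi=(x^\ell+x^{-\ell})/2$ with $\ell=|\lambda|$. This gives $(1,\ell p,\ell p)$.

\section{Algebraic hypergeometric functions}\label{sec:finite}

The signatures with $\sigma>1$ are $(1,k,k)$ and $(2,2,k)$ with $k$ finite, and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. These are the branching orders of the quotient maps $\pi_G:\PP^1\to\PP^1/G$ for the cyclic, dihedral, tetrahedral, octahedral and icosahedral groups $G$. So $\pi_G^{-1}$ is a Schwarz map of $H_1$, which is the \emph{standard} equation for $G$.

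If $H_2$ is a pull-back of $H_1$, then $s=\pi_G^{-1}\circ\varphi$ is a Schwarz map of $H_2$, and its monodromy group $G'$ lies in $G$. Conversely, let $s$ be a Schwarz map of a hypergeometric equation, with monodromy group $G'\subset G$. It has finitely many branches and the singularities are regular, so $s$ is algebraic. The single-valued function $\pi_G\circ s$ is therefore rational.

Thus the coverings are exactly the functions $\pi_G\circ s$. Each of them is the \emph{Klein covering} $\pi_{G'}\circ s$, which preserves the projective monodromy group, followed by the map $\PP^1/G'\to\PP^1/G$. The latter is a transformation of degree $[G:G']$ between standard equations.

\section{Elliptic integrals}\label{sec:ell}

Let $H_1$ have the Euclidean signature labelled $N=3$, $4$ or $6$. Its Schwarz map $\pi_N^{-1}=\int\Omega_N^{1/N}$ is an elliptic integral on the curve $\CC/R_N$. Lemma \ref{lem:eucl} gives three kinds of transformations.
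\begin{itemize}
\item If $M=N$, the exponent differences do not change. The translation by $\mu$ alone induces a covering of degree 1. Up to that, $\varphi$ is induced by the endomorphism $u\mapsto\lambda u$ of $\CC/R_N$. Its degree is $|\lambda|^2$, and composition of coverings corresponds to multiplication in $R_N$.
\item Type $(2,2,2)$ gives $(1/2,1/3,1/6)\longleftarrow(1/3,1/3,1/3)$, of degree $2|\lambda|^2$. Here $\varphi=q\circ\psi$, where $\psi$ is the covering (\ref{eq:affine}) with $M=N=3$ and the same $\lambda,\mu$, and $q$ is the quadratic covering with $q\circ\pi_3=\pi_6$.
\item Type $(4,1,1)$ gives $(1/2,1/3,1/6)\longleftarrow(2/3,1/6,1/6)$, of degree $2|\lambda|^2$. Here $\varphi=\psi(x^2)$, where $\psi$ is a covering with $M=N=6$.
\end{itemize}

\section{Hyperbolic hypergeometric functions}\label{sec:hyp}

Let $\sigma<1$ and $\delta>0$. By (\ref{eq:bounds}) we have $N=4$ or $N=6$, and the marked weights are at most $N-3$.

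If $N=4$, then $\delta=1$. So exactly one point has weight greater than 4, its branching order is 5, and $d\ge5$. The marked points have weight 1 and account for at most three sheets. Hence the fibers of $Q_2$ and $Q_3$ both contain unmarked points, and the signature is $(2,4,5)$.

For both values of $N$, the signature is therefore $(2,\kappa_2,m)$ with $m$ finite, and
\begin{equation}\label{eq:delta}
\delta=n\,(m-N),
\end{equation}
where $n\ge1$ is the number of unmarked points above $Q_3$.

The \emph{dessin} of $\varphi$ is the preimage of the real arc from $Q_1$ to $Q_2$ that avoids $Q_3$. It is a connected graph on the sphere, which we read as follows.
\begin{itemize}
\item The points above $Q_2$ are the vertices, and their branching orders are the valencies.
\item A point above $Q_1$ is the midpoint of an edge if $e_S=2$, and the free end of a \emph{half-edge} if $e_S=1$.
\item Each face contains one point above $Q_3$, whose branching order is the number of corners of the face.
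\end{itemize}
By Riemann's existence theorem, such graphs, up to orientation-preserving homeomorphism, correspond bijectively to the coverings that branch only above $Q_1,Q_2,Q_3$ and have $e_S\le2$ above $Q_1$; see \cite[Chapters 1, 2]{LZ}. We apply the words marked, weight and Euclidean to dessins as well.

Call a vertex of weight 2 a \emph{bud}. Its valency is $\kappa_2-2$, that is, 1 for $N=6$ and 2 for $N=4$. Suppose that we attach a small loop in a corner at a bud. The vertex gets valency $\kappa_2$, the surrounding face gains one corner, and a new face with one corner appears. We move the mark from the bud to this new face. It follows that attaching $m-N$ loops inside each unmarked face of a Euclidean dessin, at distinct buds, gives a dessin admissible for $(2,\kappa_2,m)$.

\begin{lemma}\label{lem:loops}
Every admissible dessin with $\delta>0$ arises in this way, by attaching $\delta$ loops to a Euclidean dessin with $n$ unmarked faces.
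\end{lemma}

\begin{proof}
Call a face with one corner a \emph{monogon}. Since $d>1$, it is bounded by a loop. The vertex of this loop is unmarked, because the bound $w_i\le N-3$ forces marked vertices to have valency 1.

\emph{There are at least $\delta$ monogons.} For $N=6$, identity (\ref{eq:count}) reads $\sum(2-w_i)=\delta$. So at least $\delta$ points have weight 1, and these can only be monogons. For $N=4$ there are no half-edges, as their free ends would have weight 2. So $d$ is even, and the pentagon is not the only face. Any other face is marked, hence a monogon.

\emph{The face around a monogon is unmarked.} This face has two corners at the vertex $V$ of the loop. For $N=4$ that is already too many for a marked face. For $N=6$, consider the third edge at $V$. If it were a half-edge, or ended at a vertex of valency 1, or ended at a vertex carrying a loop, we would have $d=3$, 4 or 6. But $d\ge m\ge7$. So it ends at a trivalent vertex $U$ without a loop, and the face has two more corners at $U$. A marked face has at most three corners.

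\emph{Each unmarked face surrounds at least $m-N$ monogons.} For $n=1$ this follows from the two previous steps. Let $n\ge2$. Then (\ref{eq:bounds}) and (\ref{eq:delta}) give $N=6$, $m=7$, $\delta=n$ and $w_i\le2$. In particular there are no half-edges. Suppose that one heptagon surrounds two monogons, with vertices $V,U$ and $V',U'$ as above. If $U\ne U'$, it has eight corners at these four vertices. If $U=U'$, it has seven corners at $V,V',U$, and another one at the far end of the third edge at $U$. Both cases are impossible. There are $n$ heptagons and at least $n$ monogons, so each heptagon surrounds one.

Now erase the loops of $m-N$ monogons inside each unmarked face, and move their marks to the resulting buds. All unmarked points then have weight $N$.
\end{proof}

It remains to find the Euclidean dessins that have $n\ge1$ unmarked faces and at least $n$ buds. The degree $d'$ of such a dessin is $nN$ plus the total weight of its marked faces. Its type must contain the weight 2.
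\begin{itemize}
\item Type $(2,2,2)$. There are $j\le3-n$ marked faces, and $d'/2=3n+j$ is one of $3,4,5,6,7,9$.
\item Type $(3,2,1)$. Here $n=1$, and the point of weight 1 is a face. The point of weight 3 is a free end or a face, so $d'$ is 7 or 10.
\item Type $(2,1,1)$. Here $n=1$. There are no half-edges, so $d'$ is even, and it is 4 or 6.
\end{itemize}
In each case the degree determines the branching pattern. By part 2 of Lemma \ref{lem:eucl}, the listed number must be a norm from $R_N$. So (\ref{eq:norms}) excludes $5$, $6$ and $10$. It leaves at most one dessin for each of $d'=4,6,8,18$, and at most two for each of $d'=7,14$.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(390,148)\thicklines
% degree 4
\put(10,115){\line(1,0){60}}
\put(10,115){\circle*{3}}\put(70,115){\circle*{3}}\put(40,115){\circle*{7}}
\put(40,84){\makebox(0,0){$d'=4$}}
% degree 6
\put(135,113){\line(0,1){25}}\put(135,113){\line(-3,-2){21}}\put(135,113){\line(3,-2){21}}
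\put(135,113){\circle*{3}}
\put(135,138){\circle*{7}}\put(114,99){\circle*{7}}\put(156,99){\circle*{7}}
\put(135,84){\makebox(0,0){$d'=6$}}
% degree 7
\put(200,115){\line(1,0){50}}\put(225,115){\line(0,1){13}}\put(260,115){\circle{20}}
\put(200,115){\circle*{7}}\put(225,115){\circle*{3}}\put(250,115){\circle*{3}}
\put(235,84){\makebox(0,0){$d'=7$}}
% degree 8
\put(310,115){\line(1,0){20}}\put(360,115){\line(1,0){20}}
\qbezier(330,115)(345,137)(360,115)\qbezier(330,115)(345,93)(360,115)
\put(330,115){\circle*{3}}\put(360,115){\circle*{3}}
\put(310,115){\circle*{7}}\put(380,115){\circle*{7}}
\put(345,84){\makebox(0,0){$d'=8$}}
% degree 14
\put(80,18){\line(1,0){70}}\put(80,18){\line(0,1){40}}\put(150,18){\line(0,1){40}}
\put(80,58){\line(1,0){22}}\put(128,58){\line(1,0){22}}
\qbezier(102,58)(115,74)(128,58)\qbezier(102,58)(115,42)(128,58)
\put(60,38){\line(1,0){20}}\put(130,38){\line(1,0){20}}
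\put(102,58){\circle*{3}}\put(128,58){\circle*{3}}
\put(80,38){\circle*{3}}\put(150,38){\circle*{3}}
\put(60,38){\circle*{7}}\put(130,38){\circle*{7}}
\put(115,5){\makebox(0,0){$d'=14$}}
% degree 18
\put(230,18){\line(1,0){80}}\put(230,58){\line(1,0){80}}
\multiput(230,18)(40,0){3}{\line(0,1){40}}
\multiput(230,38)(40,0){3}{\line(1,0){20}}
\multiput(230,38)(40,0){3}{\circle*{3}}
\multiput(250,38)(40,0){3}{\circle*{7}}
\put(270,18){\circle*{3}}\put(270,58){\circle*{3}}
\put(270,5){\makebox(0,0){$d'=18$}}
\end{picture}
\caption{The Euclidean dessins. Large dots are buds. The first dessin has $N=4$, the others $N=6$.}
\label{fig:eucl}
\end{figure}

These bounds are attained by the dessins of Figure \ref{fig:eucl} and their mirror images. We describe them and attach the loops.
\begin{itemize}
\item $d'=4$: a path of two edges. A half-turn exchanges the two corners at the bud, so we get one dessin.
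\item $d'=6$: a star with three edges. We attach one, two or three loops. By rotational symmetry, each number of loops gives one dessin.
\item $d'=7$: a vertex carrying a half-edge, an edge to a bud, and an edge to a vertex with a loop. The two cyclic orders give two Euclidean dessins. They become the same when the bud gets its loop.
\item $d'=8$: a digon with an outer pendant edge at each vertex. We attach one or two loops. A half-turn exchanges the buds, so each number of loops gives one dessin.
\item $d'=14$: a circuit interrupted by a digon, with one pendant edge on each side. Both buds get a loop. Leaving the digon in either direction, one meets the first side branch on the right in the figure, and on the left in its mirror image. So these two dessins are different, both before and after the loops are attached. Mirror dessins belong to complex conjugate coverings.
\item $d'=18$: two vertices joined by three paths, each path carrying a pendant edge, one in each face. All three buds get a loop, and we obtain one dessin.
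\end{itemize}
The resulting covering has $d=d'+2\delta$ and $m=N+\delta/n$. The exponent differences of $H_2$ are the numbers $e_S/k(\varphi(S))$ at the marked points. This gives Table \ref{tab:hyp} and completes the proof of Theorem \ref{th:main}.\qed

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Euclidean&Loops&\multicolumn{2}{c|}{Local exponent differences}&Degree&Number of&Composition\\ \cline{3-4}
degree $d'$&$\delta$&below&above&$d$&coverings&\\ \hline
4&1&$(1/2,1/4,1/5)$&$(1/4,1/4,1/5)$&6&1&--\\
6&1&$(1/2,1/3,1/7)$&$(1/3,1/3,1/7)$&8&1&--\\
6&2&$(1/2,1/3,1/8)$&$(1/3,1/8,1/8)$&10&1&--\\
6&3&$(1/2,1/3,1/9)$&$(1/9,1/9,1/9)$&12&1&$3\times4$\\
7&1&$(1/2,1/3,1/7)$&$(1/2,1/7,1/7)$&9&1&--\\
8&1&$(1/2,1/3,1/7)$&$(1/3,1/7,2/7)$&10&1&--\\
8&2&$(1/2,1/3,1/8)$&$(1/4,1/8,1/8)$&12&1&$2\times2\times3$\\
14&2&$(1/2,1/3,1/7)$&$(1/7,1/7,2/7)$&18&2&$2\times9$\\
18&3&$(1/2,1/3,1/7)$&$(1/7,1/7,1/7)$&24&1&$3\times8$\\ \hline
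\end{tabular}
\caption{Sporadic hyperbolic transformations}
\label{tab:hyp}
\end{table}

\begin{remark}\label{rem:comp}
The last columns of the tables give the degrees of composition factors. The rightmost factor is the one applied to $H_1$. Each product is obtained by chaining smaller rows of the tables, and the counts of coverings identify the result with the row in question, up to complex conjugation.

The rows with a dash are indecomposable. This is clear for prime degrees. For the others, suppose that $\varphi=\varphi_1\circ\varphi_2$ and $e_S=1$. Then the branching orders of $\varphi$ on the fiber of $\varphi_2$ through $S$ add up to $\deg\varphi_2$. Each remaining row has a fiber $3+1$, $5+1$, $7+1$, $7+1+1$ or $3+3+3+1$. In these fibers, no partial sum containing a term 1 is a divisor of $d$ other than 1 or $d$.
\end{remark}

\begin{remark}
Tables 1 and 3 of \cite{V09} contain six branching patterns for which the computation found no covering. They all fail for the same reason. In the order listed there, the first five would require Eisenstein integers of norms $2,6,10,5,6$, and the last one a Gaussian integer of norm 6.
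\end{remark}

\begin{thebibliography}{AAR99}

\bibitem[AAR99]{AAR} G.~E. Andrews, R.~Askey and R.~Roy. \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem[GM26]{GM} E.~Girondo and C.~Mu\~noz. Inclusions of Fuchsian triangle groups: a geometric perspective. arXiv:2612.29553, 2026.

\bibitem[Gou81]{Gou} \'E.~Goursat. Sur l'\'equation diff\'erentielle lin\'eaire qui admet pour int\'egrale la s\'erie hyperg\'eom\'etrique. \emph{Ann. Sci. \'Ecole Norm. Sup.} (2), 10:3--142, 1881.

\bibitem[Kle77]{Kle} F.~Klein. \"Uber lineare Differentialgleichungen. \emph{Math. Ann.}, 11:115--118, 1877.

\bibitem[LP23]{LP} M.~L\"onne and M.~Penegini. On elliptic K3 surfaces and dessins d'enfants. arXiv:2312.13916, 2023.

\bibitem[LZ04]{LZ} S.~K. Lando and A.~K. Zvonkin. \emph{Graphs on Surfaces and Their Applications}. Springer, 2004.

\bibitem[Mil06]{Mil} J.~Milnor. On Latt\`es maps. In \emph{Dynamics on the Riemann Sphere}, pages 9--43. European Mathematical Society, 2006.

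\bibitem[PP09]{PP} M.~A. Pascali and C.~Petronio. Surface branched covers and geometric 2-orbifolds. \emph{Trans. Amer. Math. Soc.}, 361:5885--5920, 2009. arXiv:0709.2026.

\bibitem[Sin72]{Sin} D.~Singerman. Finitely maximal Fuchsian groups. \emph{J. London Math. Soc.} (2), 6:29--38, 1972.

\bibitem[VF14]{VF} R.~Vid\=unas and G.~Filipuk. A classification of coverings yielding Heun-to-hypergeometric reductions. \emph{Osaka J. Math.}, 51, 2014. arXiv:1204.2730.

\bibitem[Vid05]{V05} R.~Vid\=unas. Transformations of some Gauss hypergeometric functions. \emph{J. Comput. Appl. Math.}, 178:473--487, 2005. arXiv:math/0310436.

\bibitem[Vid09]{V09} R.~Vid\=unas. Algebraic transformations of Gauss hypergeometric functions. \emph{Funkcial. Ekvac.}, 52:139--180, 2009. arXiv:math/0408269.

\end{thebibliography}

\end{document}
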